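\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\kk{\Bbbk}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\BB{\mathbb B}
\newcommand\one{\mathbf 1}
\newcommand\cA{\mathcal A}
\newcommand\pp{\mathfrak p}
\newcommand\fa{\mathfrak a}
\newcommand\ve{\varepsilon}
\newcommand\dirlim{\varinjlim}
\renewcommand\phi{\varphi}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Newt{Newt}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\im{im}
\DeclareMathOperator\Spec{Spec}

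\begin{document}

\title[Syzygies and primary decomposition with real exponents]
{Syzygies and primary decomposition over\\ polynomial rings with real exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finiteness theorems are proved for finitely presented modules, with no
grading assumed, over real-exponent polynomial rings and, more generally,
over the monoid algebra of a dense group of exponents in a real polyhedral
cone.  Syzygies are finitely generated up to multiplication by an
arbitrarily small monomial.  When the exponent group is finitely generated,
finite primary decompositions exist in the same sense, and division can be
carried out within a bounded distance of the Newton polytope.  The monomial
cannot be removed from the syzygy or division theorems: exact syzygies need
not be finitely generated, and membership in one fixed binomial ideal in
four variables is undecidable.  As an application, the persistent homology
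of any quasiperiodic function is carried by cycles of bounded diameter.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection*{Overview}

Let $Q$ be a finite-dimensional real vector space, ordered by a pointed
polyhedral cone $Q_+$ with nonempty interior.  Fix a field $\kk$ and a dense
subgroup $\Gamma\subseteq Q$, and set
$$
  \Gamma_+=\Gamma\cap Q_+\qquad\text{and}\qquad R=\kk[\Gamma_+].
$$
Taking $\Gamma=Q=\RR^n$ gives the real-exponent polynomial ring
$\kk[\RR^n_+]$.  Finitely generated dense groups $\Gamma$ are the exponent
groups of quantum toric geometry \cite{KLMV}, and every finite list of
real-exponent polynomials is defined over one of them.

Miller \cite{Mil} developed the commutative algebra of monomial ideals and
multigraded modules over $\kk[Q_+]$.  He showed that generators and
irreducible components behave well once they are considered up to density,
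and he raised the prospect of carrying that lesson to arbitrary ideals and
modules.  The obstacle is that a monomial ideal is a subset of $Q$, whose
geometry can be inspected, whereas a general ideal is not.

This paper treats arbitrary finitely generated ideals and finitely presented
modules.  Call a monomial $x^e$ \emph{interior} if $e\in\Gamma$ lies in the
interior of $Q_+$.  Such exponents exist arbitrarily close to $0$.  Two
monomial ideals have exponent sets with the same closure exactly when every
interior monomial multiplies each ideal into the other.  Density therefore
has a formulation that makes sense without a grading.  The main results say
that two founding theorems of the subject, Hilbert's finite generation of
syzygies and the Lasker--Noether decomposition, hold in this formulation.

\subsection{What fails}\label{b:fails}

Two examples delimit what can be true.  Both work in $\kk[\RR^2_+]$ and also
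with exponents in $\ZZ[\sqrt2]$.

\begin{example}\label{e:euclid}
Let $I=\langle x-y,\ x^{\sqrt2}-y^{\sqrt2}\rangle$ and
$P=\langle x^u-y^u\mid 0<u\in\ZZ[\sqrt2]\rangle$.  Identify the monomials of
total degree $d$ with their $x$-exponents in $[0,d]$.  Two of them are
congruent modulo $P$ when they differ by some $i+j\sqrt2$.  They are
congruent modulo $I$ when they are joined by steps $\pm1$ and $\pm\sqrt2$
inside $[0,d]$.

These conditions agree for $d\geq1+\sqrt2$.  Only the case $i>0>j$ needs
comment: step by $+1$ when below $\sqrt2$ and by $-\sqrt2$ otherwise, until
one kind of step is used up, and then proceed monotonically.  Since monomials
are nonzerodivisors modulo $P$, it follows that $(I:x^{1+\sqrt2})=P$.  The
ideal $P$ has homogeneous elements of arbitrarily small positive degree and
none of degree $0$, so it is not finitely generated.  Hence the syzygies on
$x-y$, $x^{\sqrt2}-y^{\sqrt2}$, and $x^{1+\sqrt2}$ are not finitely generated.
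\end{example}

Every monomial ideal $I$ has a finitely generated subideal containing
$x^eI$, by Dickson's lemma on a fine grid.  For other ideals this is false.

\begin{example}\label{e:not-noetherian}
Let $a_j=(\sqrt2-1)^{j+2}$ for $j\geq1$, so that $\sum_j a_j<1/8$.  Set
$$
  g_j=\sum_{0<ka_j<1}x^{ka_j}y^{1-ka_j}
  \qquad\text{and}\qquad
  I=\langle x,y,g_1,g_2,\dots\rangle .
$$
Telescoping gives $(x^{a_j}-y^{a_j})g_j\in\langle x,y\rangle$.  So any finitely
generated $J\subseteq I$ is multiplied into $\langle x,y\rangle$ by
$\Delta=\prod_{j\leq r}(x^{a_j}-y^{a_j})$ for some $r$.  A nonzero element of
$\ZZ[\sqrt2]$ is divisible by only finitely many integers.  Hence for large
$j$ no two $x$-exponents in $\Delta$ differ by a multiple of $a_j$, and no
cancellation occurs in $(xy)^{a_1}\Delta g_j$.  The terms of this product
with $1/4\leq ka_j\leq1/2$ lie outside $\langle x,y\rangle$.  Therefore
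$(xy)^{a_1}I\not\subseteq J$.
\end{example}

\begin{question}\label{q:main}
Can the behavior in Example~\ref{e:not-noetherian} arise from finite data,
say as the syzygies of a matrix?  Or is the damage always confined, as in
Example~\ref{e:euclid}, to what an interior monomial can repair?
\end{question}

\subsection{Main results}\label{b:main}

The second alternative always holds.  Fix any interior monomial $x^e$,
however small, and any homomorphism $\phi:R^q\to R^p$.
\begin{itemize}
\item
\emph{Syzygies} (Theorem~\ref{t:syzygy}).  Some finitely generated submodule
of $\ker\phi$ contains $x^e\ker\phi$.
\end{itemize}
In the language of almost ring theory \cite{GR,Zav}, the ring $R$ is almost
coherent.  By the examples, it need not be coherent or almost noetherian.
If $\Gamma$ is finitely generated, then more is true.
\begin{itemize}
\item
\emph{Primary decomposition} (Theorem~\ref{t:primary}).  The module
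$\coker\phi$ has finitely many primary submodules whose intersection is
annihilated by $x^e$.
\item
\emph{Division} (Theorem~\ref{t:division}).  If $f\in\im\phi$, then
$x^ef=\phi(u)$ for some $u$ supported within a fixed distance of the Newton
polytope of $f$ in $\Gamma\otimes\RR$.
\end{itemize}
Division makes membership in a fixed ideal decidable up to $x^e$
(Corollary~\ref{c:membership}).  The factor $x^e$ marks the boundary of
computability.
\begin{itemize}
\item
\emph{Undecidability} (Theorem~\ref{t:undecidable}).  Some finitely generated
binomial ideal in four variables, with exponents in $\ZZ[\sqrt2]$, has an
undecidable membership problem.
\end{itemize}
The syzygy theorem also has a topological meaning.
\begin{itemize}
\item
\emph{Quasiperiodic persistence} (Theorem~\ref{t:quasiperiodic}).  Every cycle
in a sublevel set of a quasiperiodic function becomes homologous to a sum of
cycles of bounded diameter when the level is raised by $\ve$.
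\end{itemize}
The proofs give no effective bounds on the number of syzygies or on the
distances involved.  The conjectures in \cite[\S13]{Mil}, which concern
multigraded indicator resolutions, are not addressed.

\subsection{Methods and earlier work}\label{b:methods}

Most of what is known about these rings concerns monomial ideals and
multigraded modules \cite{IS,AS,Mil}.  Homological dimensions of ungraded
modules are studied in \cite{GM}, and membership for rational exponents in
\cite{MMP}; neither is used here.  The closest finiteness theorem is that
algebras of finite type over a perfectoid valuation ring are almost
noetherian, which Zavyalov \cite{Zav} proves by building on work of Kiehl.
That setting has one real direction, and Example~\ref{e:not-noetherian} shows
that its conclusion fails with two.  The dictionary between almost modules
and persistence modules is developed by Kuwagaki and Zhang \cite{KZ},
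following Vaintrob.  For ordinary polynomials, Newton polytope bounds on
cofactors go back at least to \cite{Wul} and the references there.

As in Chase's characterization of coherent rings \cite{Cha}, finite
generation is deduced from the flatness of a direct product
(Theorem~\ref{t:flat}).  That theorem is proved by induction on the rank of
$\Gamma$, in three steps.
\begin{enumerate}
\item
Slicing $\Gamma$ along a hyperplane shows that only $\Tor_1$ matters, so
$\Tor_1$ is essentially left-exact.
\item
Left-exactness and a dimension count show that each element of $\Tor_1$ is
essentially annihilated by polynomials with arbitrarily small exponents
(Section~\ref{s:ann}).
\item
Enough such polynomials generate a small monomial in a ring of one-sided
series (Section~\ref{s:series}), which forces the element to be negligible.
\end{enumerate}
The count in the second step is a version of the averaged rank for amenable
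groups \cite{Ele}.  Passing from a generic element to a whole module by
squaring its annihilator is a commutative form of a device for locally
linearly dependent operators \cite{BrS}; for the related problem of bounding
algebras of commuting matrices, see \cite{LLSZ}.  The third step is in the
spirit of Bieri--Strebel \cite{BS} and Ranicki \cite{Ran}, and it relies on
the Brian\c con--Skoda theorem \cite{LS}.

\section{Equivariant modules and convex products}\label{s:setup}

Dense exponent groups do not suit induction, because a subgroup of corank one
need not be dense.  This section replaces $R$ by a graded ring for which
density is irrelevant, and then introduces the modules whose flatness is at
issue.

\subsection{Homogenization}

\begin{defn}\label{d:A}
A \emph{weighted lattice} is a group $\Gamma\cong\ZZ^N$ with an arbitrary
homomorphism $w=(w_1,\dots,w_m):\Gamma\to\RR^m$.  Extend $w$ linearly to
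$V=\Gamma\otimes\RR$, and let $\BB\subseteq V$ be the unit ball for the
maximum norm in a basis of $\Gamma$.  The ring
$$
  A=\kk[\Gamma]\otimes_\kk\kk[\RR^m_+]
$$
has a basis of monomials $x^\gamma t^b$ for $\gamma\in\Gamma$ and
$b\in\RR^m_+$.  It is graded by $\RR^m$ via
$\deg(x^\gamma t^b)=b-w(\gamma)$.  Write $\pi=t_1\cdots t_m$ and
$\one=(1,\dots,1)$.
\end{defn}

Throughout Sections~\ref{s:setup}--\ref{s:flat} a weighted lattice is fixed,
all $A$-modules are graded, and all elements and homomorphisms are
homogeneous.  The monomials of degree $a$ are $x^\gamma t^{a+w(\gamma)}$ for
$a+w(\gamma)\succeq0$, so in a given degree a monomial is determined by
$\gamma$.  The \emph{support} $\supp f\subseteq\Gamma$ of a polynomial, or of
a vector of polynomials, is the set of $\gamma$ that occur in it.  The convex
hull of the support in $V$ is $\Newt(f)$.

\begin{remark}
An $A$-module is an $\RR^m$-module $M$, in the sense of \cite{Mil}, together
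with an action of $\Gamma$ by isomorphisms $M_a\to M_{a-w(\gamma)}$.  The ring
$A_0$ is the monoid algebra of $\{\gamma\mid w(\gamma)\succeq0\}$.  This is
$R$ when $w$ lists the facet inequalities of $Q_+$.
\end{remark}

\begin{defn}\label{d:small}
An $A$-module is \emph{ephemeral} if $\pi^\ve$ annihilates it for all
$\ve>0$.  A module $B$ is \emph{almost flat} if $\Tor^A_i(M,B)$ is ephemeral
for all $M$ and all $i\geq1$.  A polynomial $\Delta\in A$ is
\emph{$\eta$-small} if it is nonzero and each of its monomials
$x^\gamma t^b$ has $b\in[0,\eta]^m$.
\end{defn}

The term ``ephemeral'' follows \cite{BP}.  Ephemeral modules are closed under
subquotients, extensions, and direct sums, so almost flat modules are closed
under filtered colimits.  The case $m=0$ is allowed.  Then $\pi=1$, ephemeral
means zero, and every nonzero polynomial is small.

\subsection{Convex products}

Fix a subring $K\subseteq\kk$ whose fraction field is $\kk$.  The extra
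generality is used only for primary decomposition.  On a first reading, take
$K$ and all of the modules $Y_\alpha$ below to be $\kk$, and ignore $g$.

\begin{defn}\label{d:product}
For each $\alpha$ in an index set $\cA$, fix a degree $a_\alpha\in\RR^m$, a
$K$-module $Y_\alpha$, and a convex set $C_\alpha\subseteq V$, possibly empty.
For nonzero $g\in K$ and $L\geq0$, let $P(C)^{g,L}_a$ consist of the families
$(f_\alpha)_{\alpha\in\cA}$ of finite sums
$$
  f_\alpha=\sum_\gamma y_\gamma\,x^\gamma t^{a+a_\alpha+w(\gamma)},
  \qquad y_\gamma\in Y_\alpha[1/g],
$$
in which $\gamma\in C_\alpha+L\BB$ and $a+a_\alpha+w(\gamma)\succeq0$.
Ordering the elements $g$ by divisibility, set
$$
  P(C)=\bigoplus_{a\in\RR^m}\ \dirlim_{g,L}P(C)^{g,L}_a .
$$
Multiplication in each component makes $P(C)$ an $A$-module.  Convex subsets
$C'_\alpha\subseteq C_\alpha$ determine a submodule $P(C')$, and a quotient
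$B=P(C)/P(C')$ is called a \emph{convex product}.
\end{defn}

The point is that one $L$ and one $g$ must serve for all $\alpha$.  Note that
$B$ is the colimit of the spaces $B^{g,L}$ of families supported on the sets
$(C_\alpha+L\BB)\smallsetminus(C'_\alpha+L\BB)$.

\section{Small annihilators}\label{s:ann}

Fix $c>0$, and set $\Lambda=A/\langle t_1^c,\dots,t_m^c\rangle$ and
$\square=[0,c)^m$.  The goal of this section,
Proposition~\ref{p:embed}, is to map a cyclic finitely presented
$\Lambda$-module to a free one with a kernel that is controlled by small
polynomials.

\subsection{Averaged dimension}

Let $\Pi=\Gamma\cap\ell\BB$, and let $\Lambda^\Pi$ be the span of the monomials
$x^\gamma t^b$ with $\gamma\in\Pi$ and $b\in\square$.  Asymptotic notation
refers to $\ell\to\infty$.  For a graded vector space $X$ set
$$
  |X|=\int_{\RR^m}\dim X_a\,da .
$$
This is unchanged by degree shifts, and $|\Lambda^\Pi|=c^m\#\Pi$.  Every
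integrand below is a step function, being the rank or nullity of a matrix
whose row and column sets are cut out by finitely many inequalities on $a$.

\begin{lemma}\label{l:transpose}
For $f_1,\dots,f_r\in\Lambda$,
$$
  \bigl|f_1\Lambda^\Pi+\dots+f_r\Lambda^\Pi\bigr|
  +\bigl|\Lambda^\Pi\cap(0:_\Lambda f_1,\dots,f_r)\bigr|
  =c^m\#\Pi+o(\#\Pi).
$$
\end{lemma}
\begin{proof}
By rank and nullity, it suffices to compare the images of the row map
$(u_i)\mapsto\sum_if_iu_i$ on $(\Lambda^\Pi)^r$ and the column map
$u\mapsto(f_iu)_i$ on $\Lambda^\Pi$.  Both images are supported in a bounded
enlargement of $\Pi$.  So discarding the output monomials with
$\gamma\notin\Pi$ changes the size of either image by $o(\#\Pi)$.

Let $d_i=\deg f_i$, and let $f_{i,\delta}$ be the coefficient in $f_i$ indexed
by $\delta\in\Gamma$.  In degree $a$, the truncated row map has entries
$f_{i,\gamma-\gamma'}$.  Its rows are indexed by the $\gamma\in\Pi$ with
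$a+w(\gamma)\in\square$, and its columns by the pairs $(i,\gamma')$ with
$\gamma'\in\Pi$ and $a-d_i+w(\gamma')\in\square$.  Now write out the truncated
column map in degree $c\one-a$, and negate its indices $\gamma$ and $\gamma'$.
The result is the transpose of the previous matrix, except that $\square$ is
replaced by $(0,c]^m$.  The ranks therefore agree for almost all $a$.
\end{proof}

\begin{lemma}\label{l:double}
Let $I\subseteq\Lambda$ be a finitely generated ideal and $\eta>0$.  There are
$g_1,\dots,g_s\in(0:_\Lambda I)$ with the following property.  For any field
$\kk'\supseteq\kk$ and any $v\in\Lambda\otimes\kk'$ annihilated by
$g_1,\dots,g_s$, some $\eta$-small $\Delta\in A\otimes\kk'$ has
$\Delta v\in I\otimes\kk'$.
\end{lemma}
\begin{proof}
Order $\Gamma$ lexicographically, and let the leading monomial of an element
be the one with greatest $\gamma$.  Let $\Omega\subseteq\square$ be the set of
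$b$ such that $x^\gamma t^b$ leads an element of $(0:I)$; this does not depend
on $\gamma$.  The set $\Omega$ is an upset in $\square$, so its boundary has
measure zero.  Hence there are $g_1,\dots,g_s\in(0:I)$ whose leading monomials
generate an upset $\Omega_0\subseteq\Omega$ with
$\vol\Omega_0>\vol\Omega-\eta^m$.  Counting leading monomials in each degree
and integrating gives
$$
  \bigl|\Lambda^\Pi\cap(0:I)\bigr|\leq\#\Pi\vol\Omega
  \qquad\text{and}\qquad
  \Bigl|\sum_jg_j\Lambda^\Pi\Bigr|\geq\#\Pi\vol\Omega_0 .
$$
Let $f_1,\dots,f_r$ generate $I$.  By Lemma~\ref{l:transpose},
\begin{align*}
  \Bigl|\sum_if_i\Lambda^\Pi\Bigr|&\geq(c^m-\vol\Omega)\#\Pi+o(\#\Pi),\\
  \bigl|\Lambda^\Pi\cap(0:g_1,\dots,g_s)\bigr|
    &\leq(c^m-\vol\Omega_0)\#\Pi+o(\#\Pi).
\end{align*}
These estimates persist after extending scalars to $\kk'$.

Let $X\subseteq A\otimes\kk'$ be spanned by the monomials with $\gamma\in\Pi$
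and $b\in[0,\eta]^m$, so $|X|=\eta^m\#\Pi$.  Suppose that no $\Delta$ exists.
Then multiplication by $v$ is injective on $X$, and the sum
$vX+\sum_if_i\Lambda^\Pi$ is direct.  This sum is annihilated by
$g_1,\dots,g_s$ and is supported in a bounded enlargement of $\Pi$.  The two
estimates give $\eta^m\leq\vol\Omega-\vol\Omega_0$, a contradiction.
\end{proof}

\subsection{From one element to finitely many}

Multiplying together the annihilators of many generators would destroy
smallness.  The next proof avoids this by annihilating a generic combination
instead.

\begin{prop}\label{p:embed}
Let $I\subseteq\Lambda$ be a finitely generated ideal, and let $\ve,\eta>0$.
There is a homomorphism from $\Lambda/I$ to a free $\Lambda$-module of finite
rank such that each finitely generated submodule of its kernel is annihilated
by $\pi^\ve\Delta$ for some $\eta$-small $\Delta$.
\end{prop}
\begin{proof}
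Let $G=\ve\ZZ^m\cap[0,c+\ve]^m$ and $\eta'=\eta/(2\#G)$.  Take
$g_1,\dots,g_s$ from Lemma~\ref{l:double} for $\eta'$, and use the homomorphism
$v\mapsto(g_1v,\dots,g_sv)$.  Fix finitely many elements of $\Lambda$ that it
annihilates.  Any nonzero element of $\Lambda$ can be moved into a degree from
$G$ by multiplying it by some $x^\gamma t^b$ with $b\in[0,\ve]^m$, and such a
monomial divides $\pi^\ve$.  It therefore suffices to find, for elements
$v_1,\dots,v_p$ of the same degree, a $2\eta'$-small polynomial that multiplies
all of them into $I$.  The product of these polynomials over the degrees in
$G$ is then $\eta$-small, since $A$ is a domain.

Let $\kk'=\kk(s_1,\dots,s_p)$ be a field of rational functions, and let
$v=\sum_is_iv_i$.  Lemma~\ref{l:double} yields an $\eta'$-small $\Delta$ with
$\Delta v\in I\otimes\kk'$.  The derivation $\partial_i=\partial/\partial s_i$
preserves $I\otimes\kk'$, so
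$$
  (\partial_i\Delta)\,v+\Delta v_i\in I\otimes\kk'.
$$
Multiplying by $\Delta$ shows that $\Delta^2v_i\in I\otimes\kk'$ for all $i$.
Expand $\Delta^2$ in a basis of $\kk'$ over $\kk$.  Any nonzero coefficient is
a $2\eta'$-small element of $A$ that multiplies every $v_i$ into $I$.
\end{proof}

\section{Series generated by small polynomials}\label{s:series}

Assume $N\geq1$.  This section shows that $m+1$ polynomials of rapidly
decreasing sizes generate a small monomial, provided that the cofactors may be
infinite series running off in a direction along which $w$ vanishes.

\subsection{Separating directions}

\begin{defn}
A finite set $U\subseteq V\smallsetminus\{0\}$ \emph{separates}
$\Delta_1,\dots,\Delta_r\in A$ if every linear function on $V$ that is nonzero
at all points of $U$ attains its minimum on $\supp\Delta_j$ at a unique point,
for at least one $j$.
\end{defn}

This condition is unaffected by negating elements of $U$.

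\begin{lemma}\label{l:separate}
Suppose an ideal of $A$ contains $\eta$-small polynomials for all $\eta>0$.
Then for each $\ve>0$ it contains $\ve$-small polynomials
$\Delta_1,\dots,\Delta_{m+1}$ that are separated by a subset $U$ of
$\ker(w:V\to\RR^m)$.
\end{lemma}
\begin{proof}
Write $E_j$ for the set of nonzero differences of points in $\supp\Delta_j$.
If $\Delta_j$ is $\eta$-small, then $w(E_j)\subseteq[-\eta,\eta]^m$.

Having chosen $\Delta_1,\dots,\Delta_j$, consider those subspaces
$W=\RR\gamma_1+\dots+\RR\gamma_j$ with $\gamma_i\in E_i$ on which $w$ is
injective.  There are finitely many, and $w$ embeds each lattice
$W\cap\Gamma$ discretely.  So a sufficiently small $\Delta_{j+1}$ has $E_{j+1}$
disjoint from all of them.  By induction, if $w$ is injective on
$\RR\gamma_1+\dots+\RR\gamma_j$, then this space has dimension $j$.  That is
impossible for $j=m+1$.

For each tuple in $E_1\times\dots\times E_{m+1}$, place in $U$ one nonzero
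vector from its span on which $w$ vanishes.  A linear function with no unique
minimum on any $\supp\Delta_j$ vanishes on one of these tuples, and hence at a
point of $U$.
\end{proof}

\subsection{The series ring}

Let $D\subseteq V$ be a pointed polyhedral cone.  Choose a surjection
$z:\Gamma\to\ZZ$ whose linear extension is positive on
$D\smallsetminus\{0\}$.  Each set $D+L\BB$ has only finitely many lattice
points in any half-space $\{z\leq d\}$, so the following is a graded
$A$-algebra.

\begin{defn}
The elements of degree $a$ in $\widehat A_D$ are the formal series
$\sum_\gamma c_\gamma x^\gamma t^{a+w(\gamma)}$, with nonnegative exponents on
$t$, that are supported in $D+L\BB$ for some $L$ and have coefficients in
$K[1/g]$ for some $g$.
\end{defn}

Three published results are needed.
\begin{enumerate}
\item
An element of a domain is integral over an ideal $\fa$ if it lies in $\fa W$
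for every valuation ring $W$ between the domain and its fraction field
\cite[\S6.8]{HS}.
\item
If $\fa$ is an ideal with $r$ generators in a regular noetherian ring, and
$\mu$ is integral over $\fa$, then $\mu^r\in\fa$ \cite{LS}.
\item
The monoid $\RR^n_+$ is a filtered colimit of monoids $\NN^s$ \cite{EHS}.
\end{enumerate}
An equation of integral dependence involves finitely many elements.  So by
(3), statement (2) holds for $S[\RR^n_+]$ whenever $S$ is regular and
noetherian.

\begin{prop}\label{p:series}
Let $\Delta_1,\dots,\Delta_{m+1}$ be $\ve$-small and separated by
$U\subseteq D\cap\ker w$.  Then
$\pi^{2(m+2)\ve}\in\langle\Delta_1,\dots,\Delta_{m+1}\rangle\widehat A_D$.
\end{prop}
\begin{proof}
Treat the nonzero coefficients of the $\Delta_j$ as indeterminates, and let
$S$ be the ring of Laurent polynomials in them over $\ZZ$.  It suffices to find
cofactors with coefficients in $S$, because $S$ specializes into some
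$K[1/g]$.

Write $D=\{\psi_1\geq0,\dots,\psi_p\geq0\}$ for linear functions $\psi_l$, and
set $\psi_0=z$.  Append $\psi_0,\dots,\psi_p$ to the weights $w$, with new
real-exponent variables $y_0,\dots,y_p$.  Let $\widetilde A$ be the resulting
ring as in Definition~\ref{d:A}, but with coefficients in $S$.  Choose $c>0$
that bounds every $|\psi_l|$ on every $\supp\Delta_j$.  Homogenize $\Delta_j$
to $\widetilde\Delta_j$ by multiplying its term indexed by $\gamma$ by
$\prod_ly_l^{\psi_l(\gamma)+c}$.  Every term of every $\widetilde\Delta_j$ then
divides
$$
  \mu=\pi^\ve(y_0\cdots y_p)^{2c}.
$$

The first claim is that for each integer $n\geq1$, the element $\mu$ is
integral over
$\langle\widetilde\Delta_1,\dots,\widetilde\Delta_{m+1},y_0^n\rangle$.  If not,
then some valuation $v$, nonnegative on $\widetilde A$, satisfies
$v(y_0^n)>v(\mu)$ and $v(\widetilde\Delta_j)>v(\mu)$ for all $j$.  Every
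monomial divides a power of $\mu$.  So $v(\mu)>0$, and all monomials have
values in the convex subgroup generated by $v(\mu)$.  Let $\bar v$ be the
composite of $v$ with the order-preserving homomorphism from that subgroup to
$\RR$ that sends $v(\mu)$ to $1$.  A monotone additive function on $\RR_+$ is
linear, so
$$
  \bar v(t_i^b)=\lambda_ib\qquad\text{and}\qquad\bar v(y_l^b)=\nu_lb
$$
for some $\lambda_i,\nu_l\geq0$, and $\nu_0\geq1/n$.  The coefficients and the
monomials $x^\gamma$ are units.  Hence, up to a constant depending on $j$, the
term of $\widetilde\Delta_j$ indexed by $\gamma$ has value
$$
  \xi(\gamma)=\sum_i\lambda_iw_i(\gamma)+\sum_l\nu_l\psi_l(\gamma).
$$
For $u\in U$, this function satisfies $\xi(u)\geq\nu_0z(u)>0$.  So some
$\widetilde\Delta_j$ has a unique term of least value.  That term divides
$\mu$, whence $v(\widetilde\Delta_j)\leq v(\mu)$.  This contradiction proves
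the claim.

Set $\theta=\mu^{m+2}$ and
$\fa=\langle\widetilde\Delta_1,\dots,\widetilde\Delta_{m+1}\rangle$.  By (2),
for each $n$ there is a homogeneous equation $\theta=i_n+e_n$ with
$i_n\in\fa$ and $e_n\in\langle y_0^n\rangle$.  Then
$$
  \theta e_n-\theta e_{n+1}=e_ni_{n+1}-e_{n+1}i_n\in y_0^n\fa .
$$
Summing over $n$ gives
$$
  \theta^2=\theta i_1+\sum_{n\geq1}(e_ni_{n+1}-e_{n+1}i_n)
          =\sum_j\widetilde\Delta_js_j ,
$$
where the $s_j$ are homogeneous series that converge $y_0$-adically.  In a
fixed degree, every $\psi_l$ is bounded below on the exponents $\gamma$ that
can occur.  Those exponents therefore lie in a polyhedron with recession cone
$D$, which is contained in some $D+L\BB$.  Now set all $y_l=1$.
\end{proof}

\section{Almost flatness of convex products}\label{s:flat}

All of the finiteness theorems in this paper come from the following one.

\begin{thm}\label{t:flat}
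For every weighted lattice, every convex product is almost flat over $A$.
\end{thm}

The proof is by induction on $N+m$ and occupies this section.  Throughout,
$B$ is a convex product and $T(M)=\Tor_1^A(M,B)$.

\subsection{The inductive reductions}

\begin{lemma}\label{l:base}
If $N=0$, then $B$ is flat.
\end{lemma}
\begin{proof}
Here $A=\kk[\RR^m_+]$.  Let $\phi$ be a homomorphism of free modules of finite
rank.  Setting all $t_i=1$ makes $\phi$ a matrix over $\kk$.  For each set $J$
of its columns, let $\phi_J$ be the submatrix, and choose $\sigma_J$ with
$\phi_J\sigma_J\phi_J=\phi_J$.  The columns of $1-\sigma_J\phi_J$ homogenize to
syzygies of $\phi$, whose degree is the join of the degrees of the columns in
$J$.  All of these finitely many matrices are defined over some $K[1/g]$.

Consider a syzygy $u$ of degree $a$ with coefficients in any $K[1/g]$-module.
It is a vector annihilated by $\phi_J$, where $J$ consists of the columns of
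degree $\preceq a$.  So $u=(1-\sigma_J\phi_J)u$ is a combination of the listed
syzygies.  Applying this for all $\alpha$ at once shows that
$\Tor_1(\coker\phi,B)=0$.  Every module is a filtered colimit of such
cokernels.
\end{proof}

From now on $N\geq1$.  Given a surjection $z:\Gamma\to\ZZ$, define
$\widehat B$ in the same way as $B$, except that each $f_\alpha$ may be an
infinite series with finitely many terms in each half-space $\{z\leq d\}$.
Thus $B\subseteq\widehat B$.

\begin{lemma}\label{l:slice}
The modules $\Tor^A_i(M,B)$ and $\Tor^A_i(M,\widehat B/B)$ are ephemeral for
all $M$ and all $i\geq2$.
\end{lemma}
\begin{proof}
Let $A'\subseteq A$ be the ring for the weighted lattice $\ker z$, and choose
$e\in\Gamma$ with $z(e)=1$, so that $A=A'[x^{\pm e}]$.  Write each series as
$f_\alpha=\sum_kf_{\alpha,k}x^{ke}$, where $f_{\alpha,k}$ is a finite sum
supported in $\ker z$.  For $E\subseteq\cA\times\ZZ$, let $B_E$ be the
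$A'$-module defined like $B$ from families $(f_{\alpha,k})$ indexed by $E$.

For fixed $L$, the slices
$$
  (C_\alpha+L\BB-ke)\cap\{z=0\}\ \supseteq\
  (C'_\alpha+L\BB-ke)\cap\{z=0\},
  \qquad(\alpha,k)\in E,
$$
are convex.  With the degrees $a_\alpha+kw(e)$ they define a convex product
over $A'$.  A bounded thickening of these slices lies in the slices for a
larger $L$, uniformly in $(\alpha,k)$.  Hence $B_E$ is the colimit over $L$ of
these convex products, and it is almost flat over $A'$ by induction.

The module $B$ is the union of the $B_E$ for which $E\to\cA$ has finite
fibers.  The module $\widehat B/B$ is the colimit of the $B_E$ for
$E=\{(\alpha,k)\mid k\geq l_\alpha\}$, along the projections obtained by
increasing $(l_\alpha)\in\ZZ^\cA$.  So both are almost flat over $A'$.

Finally, any $A$-module $F$ has a resolution, up to a degree shift,
$$
  0\to A\otimes_{A'}F\xrightarrow{\ x^e\otimes1-1\otimes x^e\ }
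  A\otimes_{A'}F\to F\to0 ,
$$
and $\Tor_i^A(M,A\otimes_{A'}F)=\Tor_i^{A'}(M,F)$ because $A$ is free over
$A'$.
\end{proof}

\begin{cor}\label{c:left-exact}
\mbox{}
\begin{enumerate}
\item
If $M'\subseteq M$, then $T(M')\to T(M)$ has ephemeral kernel.
\item
If $f_1,\dots,f_r\in A$ annihilate $h\in T(M)$, then $\pi^\ve h$ lies in the
image of $T(0:_Mf_1,\dots,f_r)$ for every $\ve>0$.
\end{enumerate}
\end{cor}
\begin{proof}
The kernel in part~1 is a quotient of $\Tor_2(M/M',B)$.  For part~2, let
$M'=(0:_Mf_1,\dots,f_r)$.  Multiplication by the $f_i$ embeds $M/M'$ in a sum
of shifts of $M$, and $h$ maps to $0$ in $T$ of that sum.  By part~1,
$\pi^\ve h$ maps to $0$ in $T(M/M')$.
\end{proof}

\begin{lemma}\label{l:bounded}
If $h\in T(M)$ and $\ve>0$, then $t_1^c,\dots,t_m^c$ annihilate $\pi^\ve h$ for
some $c>0$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $t_m$.  Setting $t_m=1$ identifies graded
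modules over $A[1/t_m]$ with graded modules over the ring $\bar A$ for the
weights $w_1,\dots,w_{m-1}$, compatibly with tensor products.  It takes
$B[1/t_m]$ to the colimit, over $L$ and $c$, of the convex products over
$\bar A$ defined by the sets
$$
  (C_\alpha+L\BB)\cap\{w_m\geq-a_{\alpha,m}-c\}
$$
and their analogues for $C'_\alpha$.  Indeed, a bounded thickening of these
sets only increases $L$ and $c$ by a bounded amount.  By induction that colimit
is almost flat over $\bar A$.  Hence $\pi^\ve$ annihilates $T(M)[1/t_m]$.
\end{proof}

\subsection{Modules annihilated by small polynomials}

\begin{lemma}\label{l:null}
Let $M=\Lambda/I$ as in Proposition~\ref{p:embed}.  For all $h\in T(M)$ and
$\ve,\eta>0$, some $\eta$-small polynomial annihilates $\pi^\ve h$.
\end{lemma}
\begin{proof}
The Koszul complex on $t_1^c,\dots,t_m^c$ resolves $\Lambda$.  It remains exact
in positive degrees over each $B^{g,L}$, which is a graded product of direct
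sums of shifts of the modules $K[\RR^m_+]\otimes_KY_\alpha[1/g]$.  Hence
$T(\Lambda)=0$.

Apply Proposition~\ref{p:embed} with $\ve/2$ and $\eta$, and let $H\subseteq M$
be the kernel it produces.  Since $M/H$ embeds in a free $\Lambda$-module,
$T(M/H)$ is ephemeral by Corollary~\ref{c:left-exact}.  So $\pi^{\ve/2}h$ comes
from $T(H)$, and hence from $T(H')$ for a finitely generated $H'\subseteq H$.
The annihilator of $H'$ annihilates $T(H')$.
\end{proof}

\begin{lemma}\label{l:push}
Let $\Delta_1,\dots,\Delta_{m+1}$ be $\ve$-small and separated by
$U\subseteq\ker w$.  If they annihilate $M$, then $\pi^{(2m+5)\ve}$ annihilates
$T(M)$.
\end{lemma}
\begin{proof}
The first step is to enlarge the convex sets.  For $u\in V$ and a convex set
$C$, write $C^\pm=C\pm\RR_+u$ and $C^0=C+\RR u$.  Convexity gives
$$
  C^+\cap C^-=C\qquad\text{and}\qquad C^+\cup C^-=C^0,
$$
and the same holds for $C+L\BB$.  Apply these operations to all of the
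$C_\alpha$ and $C'_\alpha$.  Checking one monomial at a time yields an exact
sequence of convex products
$$
  0\to B\to B^+\oplus B^-\to B^0\to0 .
$$
By Lemma~\ref{l:slice} for $B^0$, the map
$\Tor_1(M,B)\to\Tor_1(M,B^+)\oplus\Tor_1(M,B^-)$ has ephemeral kernel.

Suppose all $C_\alpha$ and $C'_\alpha$ are stable under adding a pointed
polyhedral cone $D$; initially $D=\{0\}$.  If $u\in U$ has $u\notin D$ and
$-u\notin D$, then both cones $D\pm\RR_+u$ are pointed, and the sets defining
$B^\pm$ are stable under them.  Iterate until no such $u$ remains.  This gives
a map with ephemeral kernel from $T(M)$ to a finite sum of modules
$\Tor_1(M,B_*)$.  Here each $B_*$ is a convex product whose sets are stable
under a pointed polyhedral cone $D$ that contains $U$, after suitable elements
of $U$ are negated.

Fix one such $B_*$ and $D$, and choose $z$ positive on
$D\smallsetminus\{0\}$.  Stability under $D$ makes $\widehat B_*$ a module over
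$\widehat A_D$.  Thus $\Tor_1^A(M,\widehat B_*)$ is an $\widehat A_D$-module
annihilated by all $\Delta_j$.  By Proposition~\ref{p:series} it is annihilated
by $\pi^{(2m+4)\ve}$.  The map
$\Tor_1(M,B_*)\to\Tor_1(M,\widehat B_*)$ has ephemeral kernel, by
Lemma~\ref{l:slice} for $\widehat B_*/B_*$.  One more factor $\pi^\ve$ accounts
for all of the ephemeral kernels together.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flat}]
By Lemmas~\ref{l:base} and~\ref{l:slice}, it remains to show that $T(M)$ is
ephemeral when $N\geq1$.

First let $M=\Lambda/I$ with $I$ finitely generated.  Fix $h\in T(M)$ and
$\ve>0$.  By Lemmas~\ref{l:null} and~\ref{l:separate}, the annihilator of
$\pi^\ve h$ contains $\ve$-small polynomials $\Delta_1,\dots,\Delta_{m+1}$
separated by a subset of $\ker w$.  By Corollary~\ref{c:left-exact}, the element
$\pi^{2\ve}h$ comes from $T(0:_M\Delta_1,\dots,\Delta_{m+1})$.  So
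$\pi^{(2m+7)\ve}h=0$ by Lemma~\ref{l:push}.  Since $\ve$ is arbitrary, $T(M)$
is ephemeral.

The modules $M$ with $T(M)$ ephemeral are closed under extensions and filtered
colimits.  They therefore include all $\Lambda$-modules, for every $c$.  For
arbitrary $M$ and $h\in T(M)$, Lemma~\ref{l:bounded} and
Corollary~\ref{c:left-exact} show that $\pi^{2\ve}h$ comes from $T$ of a
$\Lambda$-module.  Hence $\pi^{3\ve}h=0$.
\end{proof}

\section{Syzygies and division}\label{s:syzygy}

Flatness turns into finiteness by taking the index set $\cA$ to consist of all
instances of the problem at hand.  This is done first over $A$ and then over
its degree $0$ part.

\subsection{The graded statements}

\begin{thm}\label{t:graded}
Fix a weighted lattice, a homomorphism $\phi:F_1\to F_0$ of graded free
$A$-modules of finite rank, and $\ve>0$.  There are $L\geq0$ and homogeneous
$\sigma_1,\dots,\sigma_s\in\ker\phi$ such that the following hold for
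homogeneous $f$.
\begin{enumerate}
\item
If $f\in\ker\phi$, then $\pi^\ve f=\sum_ju_j\sigma_j$ with
$\supp u_j\subseteq\Newt(f)+L\BB$.
\item
If $f\in\im\phi$, then $\pi^\ve f=\phi(u)$ with
$\supp u\subseteq\Newt(f)+L\BB$.
\item
Suppose $\phi$ has coefficients in $K$.  There is a nonzero $g\in K$ such that
if $f\in\im\phi$ has coefficients in $K$, then $\pi^\ve f=\phi(u)$ for some $u$
with coefficients in $K[1/g]$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $M=\coker\phi$.  In each part, index a family by all of the elements $f$ in
question, with $a_f=\deg f$.  In parts~1 and~2 take $K=Y_f=\kk$.

For part~1, let $C_f=\Newt(f)$ and $B=P(C)$.  The family $(f)_f$ is an element
of $F_1\otimes B$ annihilated by $\phi$.  The kernel of $\phi\otimes B$ modulo
the image of $(\ker\phi)\otimes B$ is $\Tor_1(M,B)$, which is ephemeral by
Theorem~\ref{t:flat}.  So $\pi^\ve(f)_f=\sum_{j=1}^s\sigma_j\otimes b_j$ with
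$\sigma_j\in\ker\phi$ and $b_j\in B$.  One $L$ serves for all of the $b_j$.

For part~2, let $C'_f=\Newt(f)$ and $C_f=V$.  The class of $(f)_f$ in
$M\otimes P(C')$ maps to $0$ in $M\otimes P(C)$.  The kernel of this map is a
quotient of $\Tor_1\bigl(M,P(C)/P(C')\bigr)$, so $\pi^\ve(f)_f$ lies in
$\phi\bigl(F_1\otimes P(C')\bigr)$.

For part~3, write $\lambda_ff=\phi(v_f)$, where $0\neq\lambda_f\in K$ and $v_f$
has coefficients in $K$.  Let $Y_f=K/\lambda_fK$ and $C_f=V$.  The family
$(v_f)_f$ is annihilated by $\phi$ in $F_1\otimes P(C)$.  As in part~1, its
multiple by $\pi^\ve$ is a combination of finitely many syzygies, and this
equation holds at some stage $g$ of the colimit.  Thus $\pi^\ve v_f$ is the sum
of a syzygy and $\lambda_fu_f$, where $u_f$ has coefficients in $K[1/g]$.  Apply
$\phi$ and cancel $\lambda_f$.
\end{proof}

\subsection{Removing the grading}

For any weighted lattice, set $\Gamma_+=\{\gamma\mid w(\gamma)\succeq0\}$, and
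identify $R=\kk[\Gamma_+]$ with $A_0$ via
$x^\gamma\mapsto x^\gamma t^{w(\gamma)}$.  Call $e\in\Gamma$ \emph{interior} if
$w_i(e)>0$ for all $i$.  This agrees with the Introduction when $w$ lists the
facet inequalities of $Q_+$.  Modules over $R$ are not assumed to be graded.

\begin{thm}[Division]\label{t:division}
Fix a weighted lattice, a homomorphism $\phi:R^q\to R^p$, and an interior $e$.
\begin{enumerate}
\item
There is an $L$ such that every $f\in\im\phi$ satisfies $x^ef=\phi(u)$ for some
$u\in R^q$ supported in $\Newt(f)+L\BB$.
\item
If $M$ is a finitely presented $K[\Gamma_+]$-module, then for some nonzero
$g\in K$ the monomial $x^e$ annihilates the kernel of
$M[1/g]\to M\otimes_K\kk$.
\end{enumerate}
\end{thm}
\begin{proof}
View $\phi$ as a homomorphism $A^q\to A^p$ of degree $0$, and choose $\ve>0$
with $\ve\one\preceq w(e)$.  The vectors $u$ in Theorem~\ref{t:graded} have
degree $\ve\one$, so multiplying by $x^et^{w(e)-\ve\one}$ moves them into
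$R^q$.  Part~1 follows from Theorem~\ref{t:graded}.2.  Part~2 follows from
Theorem~\ref{t:graded}.3, applied to a presentation of $M$.
\end{proof}

\begin{thm}[Syzygies]\label{t:syzygy}
Let $\Gamma\subseteq Q$ be any dense subgroup, such as $Q$ itself, and let
$R=\kk[\Gamma\cap Q_+]$.  For every homomorphism $\phi:R^q\to R^p$ and every
interior monomial $x^e$, there is a finitely generated submodule $Z$ with
$$
  x^e\ker\phi\subseteq Z\subseteq\ker\phi .
$$
\end{thm}
\begin{proof}
Let $w$ list the facet inequalities of $Q_+$.  By density there is an interior
$e'$ with $e-2e'\in\Gamma_+$.  Choose $\ve>0$ with $\ve\one\preceq w(e')$.

Define $A$ as before, although $\Gamma$ may have infinite rank.  The entries of
$\phi$ involve only a finitely generated subgroup of $\Gamma$, and $A$ is free
over the corresponding subring.  So Theorem~\ref{t:graded}.1 provides
homogeneous syzygies $\sigma_1,\dots,\sigma_s$ over $A$, say of degrees
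$d_1,\dots,d_s$, that generate a module containing $\pi^\ve$ times every
syzygy.  From here on set $t_i=1$.  Then each $f\in\ker\phi$ is a
$\kk$-linear combination of vectors $x^\gamma\sigma_j$ with
$w(\gamma)\succeq d_j-\ve\one$.

Let $\Gamma_j=\{\gamma\mid w(\gamma)\succeq d_j\}$.  For $\gamma\in\Gamma_j$
the vector $x^\gamma\sigma_j$ lies in $R^q$, and hence in $\ker\phi$.  Apply
Dickson's lemma to the integer vectors $\lfloor w(\gamma)/\ve\rfloor$ for
$\gamma\in\Gamma_j$.  It yields a finite set $G_j\subseteq\Gamma_j$ such that
each $\gamma\in\Gamma_j$ has $w(\gamma')\preceq w(\gamma)+\ve\one$ for some
$\gamma'\in G_j$.  Let $Z$ be generated by the $x^{\gamma'}\sigma_j$ for all
$j$ and all $\gamma'\in G_j$.

If $w(\gamma)\succeq d_j-\ve\one$, then $\gamma+e'\in\Gamma_j$, so
$\gamma+2e'-\gamma'\in\Gamma_+$ for some $\gamma'\in G_j$.  Therefore
$x^{2e'}f\in Z$.
\end{proof}

\begin{cor}\label{c:coherent}
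In the setting of Theorem~\ref{t:syzygy}, let $X$ be the kernel of a
homomorphism of finitely presented modules, or the intersection or colon of two
finitely generated ideals.  Then $x^eX$ lies in a finitely generated submodule
of $X$.  In addition, every finitely presented module is $H_0$ of a complex of
free modules of finite rank whose higher homology is annihilated by $x^e$.
\end{cor}
\begin{proof}
Each such $X$ is a homomorphic image of the kernel of a matrix.  For the
complex, apply Theorem~\ref{t:syzygy} repeatedly, starting from a
presentation.
\end{proof}

\begin{cor}\label{c:membership}
Suppose that $\kk$ is computable, $\Gamma$ is finitely generated, and
membership in $\Gamma_+$ is decidable.  For each finitely generated ideal $I$
and interior $e$, there is an algorithm that takes $f\in R$ as input and
correctly asserts either $f\notin I$ or $x^ef\in I$.
\end{cor}
\begin{proof}
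Only finitely many exponents lie in $\Newt(f)+L\BB$.  So whether the equation in
Theorem~\ref{t:division}.1 has a solution is a finite linear algebra problem.
The constant $L$ is built into the algorithm.
\end{proof}

\section{Primary decomposition}\label{s:primary}

In this section $\Gamma\subseteq Q$ is dense and finitely generated.  The
classical proofs of primary decomposition use the ascending chain condition,
which Example~\ref{e:not-noetherian} rules out even up to $x^e$.  The two parts
of Theorem~\ref{t:division} replace it: one bounds torsion, and the other
isolates the generic point of a component.

\subsection{Primes and torsion}

\begin{lemma}\label{l:spec}
Let $P\subseteq R$ be prime.  There are a set $J\subseteq\{1,\dots,m\}$, a
monomial $x^\delta\notin P$, and a splitting $\Gamma=\Gamma_0\oplus\Gamma_1$
such that
$$
  R[x^{-\delta}]=\kk[\Gamma_0][\Gamma_{1+}],
  \qquad
  \Gamma_{1+}=\{\gamma\in\Gamma_1\mid w_i(\gamma)\geq0\text{ for }i\in J\}.
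$$
In this ring $P$ is generated by a prime $\pp\subseteq\kk[\Gamma_0]$ and the
monomials $x^\gamma$ for $0\neq\gamma\in\Gamma_{1+}$.  Moreover, $\Spec R$ is a
noetherian space.
\end{lemma}
\begin{proof}
Let $J$ index the weights that vanish on the exponents of all monomials outside
$P$.  A product of such monomials gives $x^\delta\notin P$ with
$w_i(\delta)>0$ for all $i\notin J$.  Inverting it removes the inequalities not
indexed by $J$.  The subgroup $\Gamma_0=\bigcap_{i\in J}\ker w_i$ is saturated,
so it has a complement $\Gamma_1$.  A nonzero $\gamma\in\Gamma_{1+}$ has
$w_i(\gamma)>0$ for some $i\in J$, so $x^\gamma$ lies in $P[x^{-\delta}]$.

Any two choices of $x^\delta$ for the same $J$ divide powers of each other.
Hence the primes with a given $J$ form a subspace of the noetherian space
$\Spec\kk[\Gamma_0]$.  There are finitely many sets $J$.
\end{proof}

\begin{prop}\label{p:torsion}
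Let $M$ be finitely presented, $f\in R$, and $e$ interior.  For some $n$, the
element $x^ef^n$ annihilates the kernel of $M\to M[1/f]$.
\end{prop}
\begin{proof}
The polynomial ring $R[y]$ comes from the weighted lattice $\Gamma\oplus\ZZ$,
with projection to $\ZZ$ as an extra weight, and $x^ey$ is interior for it.
Letting $y$ act as $f$ makes $M$ the cokernel of some
$\phi:R[y]^q\to R[y]^p$.  Take an integer $L$ from Theorem~\ref{t:division}.1
for $\phi$ and $x^ey$.

Suppose $v\in R^p$ represents an element annihilated by $f^d$, where $d\geq L$.
Then $y^dv\in\im\phi$, so $x^ey^{d+1}v=\phi(u)$ with $u$ supported within
distance $L$ of $\Newt(y^dv)$.  Thus $y^{d-L}$ divides $u$.  Canceling it gives
$x^ey^{L+1}v\in\im\phi$, so $n=L+1$ works.
\end{proof}

\begin{prop}\label{p:generic}
Let $P$ be a minimal prime in the support of a finitely presented module $M$,
and let $e$ be interior.  For some $f\notin P$, the monomial $x^e$ annihilates
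the kernel of $M[1/f]\to M_P$.
\end{prop}
\begin{proof}
As $\Spec R$ is noetherian, $P$ is the radical of a finitely generated ideal
$\fa$.  After replacing $\fa$ by a power, it annihilates $M_P$, and hence
$M[1/f_1]$ for some $f_1\notin P$.  Since $f$ can be taken to be a multiple of
$f_1$, it does no harm to replace $M$ by $M/\fa M$.

Use the notation of Lemma~\ref{l:spec}, and let $M'=M[x^{-\delta}]$.  Some
power $\pp^s$ annihilates $M'$.  By Noether normalization,
$S=\kk[\Gamma_0]/\pp^s$ is finite over a polynomial subring $K$, whose fraction
field is denoted by $F$.  Then $M'$ is finitely presented over
$K[\Gamma_{1+}]$.

The ring $S\otimes_KF$ is artinian and local.  An element outside $P$ acts on
$M'\otimes_KF$ as a unit of this ring plus a nilpotent, and the nonzero elements
of $K$ lift to elements outside $P$.  Hence $M_P=M'\otimes_KF$.

Up to a unit of $\kk[\Gamma_0]$, the monomial $x^e$ is interior for the weighted
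lattice $\bigl(\Gamma_1,(w_i)_{i\in J}\bigr)$.  Theorem~\ref{t:division}.2, over
the field $F$, provides a nonzero $g\in K$ such that $x^e$ annihilates the
kernel of $M'[1/g]\to M_P$.  Let $f$ be the product of $f_1$, a lift of $g$ to
$\kk[\Gamma_0]$, and a positive power of $x^\delta$ high enough that $f\in R$.
\end{proof}

\subsection{The decomposition}

As usual, a proper submodule $N\subset M$ is \emph{primary} if every element of
$R$ acts on $M/N$ either injectively or nilpotently.

\begin{thm}[Primary decomposition]\label{t:primary}
Let $\Gamma\subseteq Q$ be dense and finitely generated.  For every finitely
presented $R$-module $M$ and every interior monomial $x^e$, there are finitely
many primary submodules $N_1,\dots,N_r$ of $M$ with
$$
  x^e(N_1\cap\dots\cap N_r)=0 .
$$
In particular, every finitely generated ideal $I$ lies in a finite intersection
of primary ideals that $x^e$ multiplies into $I$.
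\end{thm}
\begin{proof}
Use noetherian induction on the support of $M$, for all $e$ at once.  The case
$M=0$ is vacuous.  Otherwise choose an interior $e'$ with
$e-2e'\in\Gamma_+$, and a minimal prime $P$ in the support.  The kernel $N_1$ of
$M\to M_P$ is primary.

Take $f\notin P$ from Proposition~\ref{p:generic} and $n$ from
Proposition~\ref{p:torsion}, both for $e'$.  The support of $M/f^nM$ omits $P$.
By induction there are primary submodules $N_2,\dots,N_r$ of $M$ whose
intersection $x^{e'}$ multiplies into $f^nM$.

Let $h\in N_1\cap\dots\cap N_r$, and write $x^{e'}h=f^nh'$.  Since $h$ vanishes
in $M_P$, the element $x^{e'}h$ vanishes in $M[1/f]$, and hence so does $h'$.
Therefore $x^{2e'}h=x^{e'}f^nh'=0$.
\end{proof}

\begin{remark}
Finite generation of $\Gamma$ is needed here, although not in
Theorem~\ref{t:syzygy}.  The quotient $\kk[\RR_+]/\langle x-1\rangle$ is the
group algebra $\kk[\RR/\ZZ]$.  It has infinitely many minimal primes, and every
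monomial is a unit in it.
\end{remark}

\section{Quasiperiodic persistent homology}\label{s:quasi}

A \emph{quasiperiodic function} is the restriction of a continuous
$\ZZ^N$-periodic function $F:\RR^N\to\RR$ to an affine subspace
$H\subseteq\RR^N$.  The sizes of the closed level curves of such functions on
the plane are a central concern in Novikov's problem \cite{DMN}.  The following
bound holds in every dimension and every homological degree, with no genericity
hypothesis.  Homology has coefficients in $\kk$.

\begin{thm}\label{t:quasiperiodic}
Write $H_c=\{y\in H\mid F(y)\leq c\}$.  For each $\ve>0$ there is an $L$ such
that, for all $c$, every singular cycle in $H_c$ is homologous in $H_{c+\ve}$
to a sum of cycles of diameter at most $L$.  The same $L$ works for all
translates of $H$.
\end{thm}
\begin{proof}
Write $H=\{\ell=h\}$, where $\ell=(\ell_1,\dots,\ell_n)$ consists of
orthonormal linear functions.  Choose $0<\delta<\ve/3$ so that $F$ varies by
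less than $\ve/3$ over distances up to $2\delta\sqrt n$.  Subdivide $\RR^N$
periodically into cubes on which $F$ and all $\ell_i$ vary by at most $\delta$.

For $a\in\RR^{1+2n}$, let $X_a$ be the union of the closed cells on which
$(F,\ell,-\ell)\preceq a$.  Take $\Gamma=\ZZ^N$ and $w=(0,-\ell,\ell)$.
Translation by $\gamma$ carries $X_a$ to $X_{a-w(\gamma)}$.  So the cellular
chains of the $X_a$ form a complex of graded free $A$-modules, with one basis
vector for each of the finitely many orbits of cells.  Apply
Theorem~\ref{t:graded}.1, with $\delta$ in place of $\ve$, to its
differentials.  Let $L$ bound the diameters of the finitely many resulting
cycles $\sigma_j$.

A cycle in $H_c$ lies in $X_a$ for $a=(c,h,-h)+\delta\one$, where it is
homologous to a cellular cycle.  In $X_{a+\delta\one}$ that cellular cycle is a
linear combination of translates of the $\sigma_j$.  Orthogonal projection to
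$H$ maps $X_{a+\delta\one}$ into $H_{c+\ve}$, fixes the original cycle, and does
not increase diameters.
\end{proof}

\section{Undecidability of exact membership}\label{s:undecidable}

Corollary~\ref{c:membership} applies to $\Gamma=\ZZ[\sqrt2]^4$ over any
computable field.  This section shows that the factor $x^e$ there is
unavoidable.  Counter machines are encoded by binomials, as in Mayr and Meyer
\cite{MM}.  Each counter is stored as the phase of an irrational rotation, a
device used for timed automata by J.\,S.~Miller \cite{JM}.  This permits exact
zero tests on unbounded counters.

\begin{thm}\label{t:undecidable}
There is a finite set of binomials in four variables, with exponents in
$\ZZ[\sqrt2]$, that generates an ideal with an undecidable membership problem
over every field.  This holds whether the cofactors have exponents in
$\ZZ[\sqrt2]$ or in $\RR$.
\end{thm}
\begin{proof}
Conway \cite{Con} showed that for every partial computable function $F$ on
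$\NN$ there is a map $g:\ZZ\to\ZZ$ of the form
$$
  g(pk+r)=\alpha_rk+\beta_r\qquad(0\leq r<p),
$$
with integers $\alpha_r>0$ and $\beta_r$, that has the following property.  The
orbit of $2^j$ contains a later power of $2$ if and only if $F(j)$ is defined,
and the first such power is $2^{F(j)}$.  Let $F$ be identically $0$ on a
noncomputable enumerable set containing $0$.  Then $1$ is periodic under $g$.
So it is undecidable whether $n\sim1$, where $\sim$ is the equivalence relation
generated by $n\sim g(n)$.

Consider configurations $(s;c_1,c_2)$ with $s\in\{0,\dots,p\}$ and
$c_1,c_2\in\ZZ$, subject to these reversible moves for $0\leq r<p$:
\begin{align*}
  (p;c_1,c_2)&\leftrightarrow(p;c_1+1,c_2-1),&
  (p;c_1,0)&\leftrightarrow(r;c_1-r,\beta_r),\\
  (r;c_1,c_2)&\leftrightarrow(r;c_1-p,c_2+\alpha_r),&
  (r;0,c_2)&\leftrightarrow(p;0,c_2).
\end{align*}
The moves on the left arrange the configurations into lines, and the lines in
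state $p$ are labeled by $n=c_1+c_2$.  A line in state $r$ has at most one
configuration with $c_2=\beta_r$ and at most one with $c_1=0$.  If it has both,
then it joins the line labeled $n$ to the line labeled $g(n)$ for some
$n\equiv r\pmod p$, and every $n$ arises in this way.  Hence $(p;n,0)$ is
connected to $(p;1,0)$ if and only if $n\sim1$.

Let $\theta(c)\in(0,2)$ be congruent to $1+2c\sqrt2$ modulo $2$.  Then $\theta$
is a bijection from $\ZZ$ to $[0,2]\cap(1+2\ZZ[\sqrt2])$.  Represent
$(s;c_1,c_2)$ by the point $\bigl(4s+\theta(c_1),\theta(c_2)\bigr)$ in the
rectangle $[0,d]\times[0,2]$, where $d=4p+2$.  Adding a constant to $c$ acts on
$\theta(c)$ by a translation on each of at most two closed intervals.  Their
endpoints lie in $2\ZZ[\sqrt2]$, so they are not values of $\theta$.  The test
$c=0$ restricts $\theta(c)$ to the closed interval $\{1\}$.  Thus the moves are
given by finitely many translations $W\to W'$ between closed, possibly
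degenerate rectangles.  The translation vectors have coordinates in
$2\ZZ[\sqrt2]$, and these translations and their inverses take configurations
to configurations.

Identify a point $(u,v)$ with the monomial $x_1^ux_2^{d-u}x_3^vx_4^{2-v}$.  The
points of $W=[u,u']\times[v,v']$ are exactly the monomials of this form that are
divisible by
$$
  m_W=x_1^u\,x_2^{d-u'}x_3^v\,x_4^{2-v'} .
$$
Let $I$ be generated by the binomials $m_W-m_{W'}$.  A difference of two
monomials lies in $I$ if and only if the monomials are joined by a chain of
monomial multiples of these generators.  The generators preserve the total
degree in $x_1,x_2$ and the total degree in $x_3,x_4$.  So a chain that starts
at a configuration is precisely a sequence of moves.  Therefore the monomials
for $(p;n,0)$ and $(p;1,0)$ are congruent modulo $I$ if and only if $n\sim1$.
\end{proof}

\begin{question}
Is membership in finitely generated ideals decidable in two or three variables
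with exponents in $\ZZ[\sqrt2]$?
\end{question}

\begin{question}
Can the constant $L$ in Theorem~\ref{t:division} and the submodule $Z$ in
Theorem~\ref{t:syzygy} be computed from $\phi$ and $e$ when the exponents are
algebraic?  By Theorem~\ref{t:undecidable}, no computable bound on cofactors
survives in the limit $e=0$.
\end{question}

\end{document}
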